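\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\Hei{\mathbb{H}}
\def\R{\mathbb{R}}
\def\Levi{\mathcal{L}}
\def\n{\mathfrak{n}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Int}{int}

\begin{document}

\begin{center}{\Large\sc
Rigidity of geodesically convex sets and functions via the Levi form on sub-Riemannian manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Monti and Rickly showed that geodesic convexity degenerates in the first Heisenberg group. We determine the extent of this phenomenon for bracket-generating distributions of arbitrary rank and step. Interiors of convex sets, as well as all semiconvex functions, are invariant in the horizontal directions orthogonal to the kernel of the Levi form. No regularity of the set or of the function is assumed. It follows that Whitehead's theorem on convex neighborhoods holds only in the Riemannian case. We also describe the convex functions, and the convex sets of positive measure, in every Carnot group. Finally, we prove that a simply connected nilpotent Lie group with a left-invariant Riemannian or sub-Riemannian metric is the convex hull of a finite set if and only if it has no Euclidean factor.
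\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}

On a small scale, a Riemannian manifold carries many convex objects. By a classical theorem of Whitehead \cite{Wh}, its topology has a basis of geodesically convex sets. Moreover, every smooth function $u$ is geodesically semiconvex: near each point there is a constant $\kappa\geq 0$ such that
\begin{equation}\label{semiconvex}
u(\gamma(t))\leq (1-t)u(x)+tu(y)+\kappa\, t(1-t)d(x,y)^2,\qquad \forall t\in[0,1],
\end{equation}
where $\gamma:[0,1]\to M$ is the minimizing geodesic from $x$ to $y$.

These notions make sense for a sub-Riemannian distance as well, but they may behave very differently. In the first Heisenberg group $\Hei^1$, Monti and Rickly \cite{MR} proved that the geodesic envelope of three points not lying on one geodesic is the whole group, and that every geodesically convex function is constant. The higher Heisenberg groups were considered by Prajapat and Varghese \cite{PV}. Convex analysis on Carnot groups has been built instead on {\it horizontal} convexity, introduced by Danielli, Garofalo and Nhieu \cite{DGN} and by Lu, Manfredi and Stroffolini \cite{LMS}, in which only horizontal lines are tested.

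The argument of Monti and Rickly uses the explicit description of all geodesics of $\Hei^1$. Nothing comparable is available in a general Carnot group. There, geodesics may be abnormal, and by a recent result of Rossi, Schiavoni Piazza and Socionovo \cite{RSS} they may even branch or fail to be smooth. The statement cannot carry over unchanged either, since the first coordinate is a convex function on the non-abelian group $\R\times\Hei^1$. This leads to the following problem, which to our knowledge has remained open even for general Carnot groups of step two.

\medskip
\noindent{\bf Question:} {\it Which Carnot groups, and which sub-Riemannian manifolds, carry non-constant convex functions or proper convex sets with interior points? Can a non-Riemannian structure satisfy Whitehead's theorem?}
\medskip

Our aim is to identify the obstruction behind the Monti--Rickly theorem on an arbitrary sub-Riemannian manifold. It answers the first question for all Carnot groups, and it gives a negative answer to the second one.

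\subsection{Statements of main results}

Throughout, $M$ is a connected smooth $n$-manifold, $D\subset TM$ is a smooth bracket-generating subbundle of rank $m$, and $g$ is a smooth metric on $D$ whose distance $d$ is complete. The Riemannian case $m=n$ is allowed. A {\it geodesic} is a length minimizer of constant speed.

We use weak forms of the definitions, so that the rigidity statements also apply when all geodesics are tested. A set $C\subset M$ is {\it convex} if any two of its points are joined by at least one geodesic contained in $C$. A function $u:M\to\R$ is {\it convex} if any two points are joined by at least one geodesic satisfying \eqref{semiconvex} with $\kappa=0$. A function $u:\Omega\to\R$ on an open set is {\it semiconvex} if each point has a neighborhood $U\subset\Omega$ and a constant $\kappa\geq0$ such that any $x,y\in U$ are joined by a geodesic in $\Omega$ satisfying \eqref{semiconvex}. Measurability is not required.

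The obstruction is expressed by the {\it Levi form}
$$\Levi_p:D_p\times D_p\to T_pM/D_p,\qquad \Levi_p(X(p),Y(p))=[X,Y](p)\ \ {\rm mod}\ D_p,$$
where $X,Y$ are sections of $D$. Let $K_p\subset D_p$ be its kernel. We call a smooth local section $V$ of $D$ a {\it twisting field} if $V(p)\perp K_p$ at each point of its domain. The {\it twisting orbit} of $p$ in an open set $\Omega$ consists of the points reached from $p$ by concatenating integral curves of twisting fields within $\Omega$. If $\Omega$ is not mentioned, then $\Omega=M$.

\begin{theorem}[Invariance principle for convex sets]\label{thm-sets}
Let $C\subset M$ be convex. Then
\begin{itemize}
\item[{\rm (i)}] $\Int C$ is a union of twisting orbits;
\item[{\rm (ii)}] either $C$ is nowhere dense, or $C\subset\overline{\Int C}$.
\end{itemize}
\end{theorem}

If $K_p=\{0\}$ for all $p$, then every connected open set is a single twisting orbit, by the Chow--Rashevskii theorem. This happens, for instance, for contact distributions and for fat distributions, with any metric.

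\begin{corollary}\label{cor-hull}
Assume that $K_p=\{0\}$ for every $p\in M$. Then every convex set other than $M$ is nowhere dense. Moreover, for $(p_0,\dots,p_m)$ in an open dense subset of $M^{m+1}$, the only convex set containing $p_0,\dots,p_m$ is $M$.
\end{corollary}

The number of points depends only on the rank, and it equals three in $\Hei^1$. The next consequence requires no assumption on the kernel.

\begin{corollary}[Converse of Whitehead's theorem]\label{cor-whitehead}
Let $m<n$. The points where $\Levi_p\neq0$ form an open dense set, and each of them has a neighborhood all of whose convex subsets are nowhere dense. Consequently, a sub-Riemannian manifold has a basis of convex open sets if and only if it is Riemannian.
\end{corollary}

For functions the result is local, and it holds for every value of $\kappa$.

\begin{theorem}[Invariance principle for semiconvex functions]\label{thm-functions}
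Every semiconvex function on an open set $\Omega\subset M$ is continuous, and it is constant on each twisting orbit in $\Omega$. In particular, if $\Omega$ is connected and $K_p=\{0\}$ on $\Omega$, then the function is constant.
\end{theorem}

Theorem \ref{thm-functions} is {\it sharp}: a smooth function is semiconvex if and only if it is constant on the twisting orbits, see Proposition \ref{prop-converse}.

We now turn to groups. Let $G$ be a Carnot group, and let $E$ be the space of central vectors in its first layer. Then $G=E\times G_0$, both as a group and as a sub-Riemannian manifold, where $G_0$ is a Carnot group with no nonzero central horizontal vector. We call $E$ the {\it Euclidean factor}. A set is {\it $\eps$-porous} if every ball of radius $r$ contains a ball of radius $\eps r$ disjoint from it. Such a set has Haar measure zero, by the Lebesgue density theorem.

\begin{theorem}[Convexity in Carnot groups]\label{thm-carnot}
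Let $G=E\times G_0$ be a Carnot group. There is $\eps>0$ such that every convex set $C\subset G$ is either $\eps$-porous or satisfies
\begin{equation}\label{cylinder}
A\times G_0\subset C\subset \overline A\times G_0
\end{equation}
for a non-empty open convex set $A\subset E$. The convex functions on $G$ are exactly the functions $u(z,x)=v(z)$ with $v:E\to\R$ convex.
\end{theorem}

The Euclidean factor can be defined for any left-invariant structure on a simply connected nilpotent group, see \S\ref{sect-nilpotent}. In the Riemannian case small balls are convex and all twisting fields vanish. Nevertheless, the rigidity reappears on a large scale.

\begin{theorem}[Finite convex generation]\label{thm-nilpotent}
Let $N$ be a simply connected nilpotent Lie group with a left-invariant Riemannian or sub-Riemannian metric. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] the Euclidean factor of $N$ is trivial;
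\item[{\rm (ii)}] some finite subset of $N$ lies in no convex set other than $N$;
\item[{\rm (iii)}] every convex function on $N$ is constant.
\end{itemize}
\end{theorem}

The proofs compare a convex object with smooth functions touching it. Many normal geodesics leave a point with the same velocity, and their accelerations differ by an arbitrarily large term governed by the Levi form. This forces the horizontal gradient of each touching function to lie in $K_p$, and Bony's propagation principle \cite{Bony} turns this information into invariance. Interior points and local bounds come from Agrachev's theorem on smooth points \cite{Ag} and Krener's accessibility theorem \cite{Kr}. No assumption on abnormal geodesics is needed. We do not classify the nowhere dense convex sets, which form a richer family in general than in $\Hei^1$, see \S\ref{sect-thin}.

Section \ref{sect-prelim} collects the notation and the known results that we use. Section \ref{sect-invariance} contains the two invariance principles and their corollaries, while Section \ref{sect-groups} deals with groups. Sharpness is discussed in Section \ref{sect-examples}. Two classical lemmas are proved in the Appendix in the form needed here.

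\section{Preliminaries}\label{sect-prelim}

Our general reference is the book of Agrachev, Barilari and Boscain \cite{ABB}. We write $B(p,r)$ for open $d$-balls and $e^{tZ}$ for the flow of a vector field $Z$. A geodesic with endpoints in $B(p,r)$ stays in $B(p,2r)$.

Let $X_1,\dots,X_m$ be a local orthonormal frame of $D$. For a covector $\lambda$ and a smooth function $\varphi$, put
$$h_i=\lambda(X_i),\qquad \lambda^\sharp=\sum_i h_iX_i,\qquad \nabla_H\varphi=(d\varphi)^\sharp .$$
The map $\lambda\mapsto\lambda^\sharp$ sends $T_p^*M$ onto $D_p$, and its kernel is the annihilator $D_p^\perp$. For $\lambda\in T_p^*M$, the {\it normal curve} $\gamma_\lambda:\R\to M$ is the projection of the trajectory of the Hamiltonian $\frac12\sum_i h_i^2$ starting at $\lambda$. We set $\exp_p\lambda=\gamma_\lambda(1)$. Along the trajectory one has
$$\dot\gamma_\lambda=\sum_i h_iX_i,\qquad \dot h_j=\sum_i h_i\,\lambda([X_i,X_j]).$$
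Therefore $(\varphi\circ\gamma_\lambda)'(0)=\lambda(\nabla_H\varphi(p))$, and
\begin{equation}\label{second}
Q_\varphi(\lambda):=(\varphi\circ\gamma_\lambda)''(0)=\sum_{i,j}h_ih_jX_iX_j\varphi(p)+\sum_{i,j}h_i\,\lambda([X_i,X_j])X_j\varphi(p).
\end{equation}
Adding an element of $D_p^\perp$ to $\lambda$ does not change the numbers $h_i$. Hence
\begin{equation}\label{shift}
Q_\varphi(\lambda+\eta)=Q_\varphi(\lambda)+\eta\bigl(\Levi_p(\lambda^\sharp,\nabla_H\varphi(p))\bigr),\qquad\forall\eta\in D_p^\perp .
\end{equation}

A {\it geodesic field} is a smooth unit section of $D$ over an open set, each compact integral arc of which is, up to parametrization, the only geodesic between its endpoints. The following lemma is the usual calibration argument for short normal curves, see \cite{ABB} and \S\ref{app-fields}.

\begin{lemma}\label{lem-field}
Let $\lambda\in T_p^*M$ with $|\lambda^\sharp|=1$. There is a geodesic field $Z$ near $p$ such that $e^{tZ}(p)=\gamma_\lambda(t)$ for small $|t|$.
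\end{lemma}

Let $\Sigma\subset M\times M$ be the set of pairs $(p,q)$ that are joined by a unique geodesic, this geodesic being $\gamma_\xi|_{[0,1]}$ for a regular point $\xi=\xi(p,q)$ of $\exp_p$. The next result is due to Agrachev, building on work of Rifford and Tr\'elat \cite{RT}.

\begin{theorem}\label{thm-agrachev} {\rm (see \cite[Theorem 1 and Lemma 2]{Ag})}
The set $\Sigma$ is open, and $\xi(p,q)$ depends smoothly on $(p,q)\in\Sigma$. For every $p\in M$, the set $\Sigma_p=\{q:(p,q)\in\Sigma\}$ is dense in $M$.
\end{theorem}

We also need two accessibility results. The first is the Chow--Rashevskii theorem, and the second is Krener's theorem.

\begin{theorem}\label{thm-access} {\rm (see \cite{ABB,Kr})}
Let $Z_1,\dots,Z_m$ be smooth bracket-generating vector fields near $p$. For small $\eps>0$ consider the points
$$e^{t_lZ_{i_l}}\circ\dots\circ e^{t_1Z_{i_1}}(p),\qquad l\geq1,\quad |t_1|+\dots+|t_l|<\eps .$$
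\begin{itemize}
\item[{\rm (i)}] These points form a neighborhood of $p$.
\item[{\rm (ii)}] Those with $l=n$ and $t_1,\dots,t_n>0$ form a set with non-empty interior.
\end{itemize}
\end{theorem}

The last tool is a version of Bony's principle \cite{Bony}, proved in \S\ref{app-bony}.

\begin{lemma}\label{lem-bony}
Let $V$ be a smooth vector field on an open set $\Omega$.
\begin{itemize}
\item[{\rm (i)}] Let $f:\Omega\to\R$ be upper semicontinuous. Assume that $V\varphi(p)=0$ whenever $\varphi$ is smooth near $p$ and $f-\varphi$ has a local maximum at $p$. Then $f$ is constant along the integral curves of $V$.
\item[{\rm (ii)}] Let $F\subset\Omega$ be relatively closed. Assume that $V\varphi(p)=0$ whenever $\varphi$ is smooth near $p\in F$ and $\varphi|_F$ has a local minimum at $p$. Then every integral curve of $V$ that meets $F$ lies in $F$.
\end{itemize}
\end{lemma}

\section{Invariance principles on sub-Riemannian manifolds}\label{sect-invariance}

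\subsection{Comparison lemma for convex sets}

In Euclidean space, a smooth domain that lies in a convex set and touches its boundary cannot be strictly concave in any direction at the contact point. Here is the sub-Riemannian counterpart.

\begin{lemma}[Comparison lemma]\label{lem-comparison}
Let $C\subset M$ be convex and $F=M\setminus\Int C$. Let $\varphi$ be smooth near $p\in F$, and assume that $\varphi|_F$ has a local minimum at $p$. Then
\begin{equation}\label{comparison}
Q_\varphi(\lambda)\geq0\qquad\mbox{for all }\lambda\in T_p^*M\mbox{ with }\lambda(\nabla_H\varphi(p))=0.
\end{equation}
Moreover, $\nabla_H\varphi(p)\in K_p$.
\end{lemma}

{\it Proof.} Suppose that \eqref{comparison} fails for some $\lambda$. Then $\lambda^\sharp\neq0$ by \eqref{second}, and we may normalize $|\lambda^\sharp|=1$. Let $Z$ be given by Lemma \ref{lem-field}. The function $\varphi\circ\gamma_\lambda$ has a strict local maximum at $0$. Thus for small $\tau>0$ we have $\varphi(e^{\pm\tau Z}(p))<\varphi(p)$, and so both points $e^{\pm\tau Z}(p)$ belong to $\Int C$.

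By continuity, $e^{\pm\tau Z}(y)\in C$ for all $y$ near $p$. The only geodesic between these two points passes through $y$, whence $y\in C$. Therefore $p\in\Int C$, a contradiction. This proves \eqref{comparison}.

Put $w=\nabla_H\varphi(p)$. Let $v\in D_p$ be orthogonal to $w$, and choose $\lambda$ with $\lambda^\sharp=v$. Then \eqref{comparison} applies to $\lambda+\eta$ for every $\eta\in D_p^\perp$. By \eqref{shift}, the linear function $\eta\mapsto\eta(\Levi_p(v,w))$ is bounded below, so $\Levi_p(v,w)=0$. Since also $\Levi_p(w,w)=0$, we obtain $w\in K_p$. \hfill$\square$

\subsection{Interior points of convex sets}

The following configurations play the role of the vertices of a simplex.

\begin{definition}\label{def-spanning}
A tuple $(p,q_1,\dots,q_m)\in M^{m+1}$ is {\rm spanning} if $(p,q_j)\in\Sigma$ for all $j$ and the vectors $\xi(p,q_1)^\sharp,\dots,\xi(p,q_m)^\sharp$ form a basis of $D_p$.
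\end{definition}

For a spanning tuple, Theorem \ref{thm-agrachev} provides an open neighborhood $U'$ of $p$, containing none of the $q_j$, on which
\begin{equation}\label{fields}
Z_j(y)=\frac{\xi(y,q_j)^\sharp}{|\xi(y,q_j)^\sharp|},\qquad j=1,\dots,m,
\end{equation}
is a smooth frame of $D$. In particular, these fields are bracket-generating. A terminal arc of a geodesic ending at $q_j$ is again a geodesic ending at $q_j$. By uniqueness we deduce the following property:
\begin{itemize}
\item[$(*)$] the forward integral curve of $Z_j$ in $U'$ starting at $y$ lies on the unique geodesic from $y$ to $q_j$.
\end{itemize}

\begin{proposition}\label{prop-spanning}
The following statements hold.
\begin{itemize}
\item[{\rm (i)}] The spanning tuples form an open subset of $M^{m+1}$. For every $p\in M$, the points $(q_1,\dots,q_m)$ for which $(p,q_1,\dots,q_m)$ is spanning are dense in $M^m$.
\item[{\rm (ii)}] Let $(p,q_1,\dots,q_m)$ be spanning. Every neighborhood of $p$ contains a non-empty open set that lies in all convex sets containing $p,q_1,\dots,q_m$.
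\end{itemize}
\end{proposition}

{\it Proof.} (i) Openness follows from Theorem \ref{thm-agrachev}. The smooth map $\xi(p,\cdot):\Sigma_p\to T_p^*M$ is a right inverse of $\exp_p$, hence a local diffeomorphism. If $S$ is a proper subspace of $D_p$, then $\{\xi:\xi^\sharp\in S\}$ is a proper subspace of $T_p^*M$. Thus the points $q\in\Sigma_p$ with $\xi(p,q)^\sharp\notin S$ are dense in $M$. We can therefore choose $q_1,\dots,q_m$ successively in any prescribed non-empty open sets.

(ii) Let $C$ be a convex set containing the tuple. By $(*)$, the set $C\cap U'$ is invariant under the forward flows of the fields \eqref{fields} in $U'$. Hence it contains the open set given by Theorem \ref{thm-access}(ii). This open set lies in $B(p,\eps)$ and does not depend on $C$. \hfill$\square$

\medskip
{\it Proof of Theorem \ref{thm-sets}.} (i) Let $V$ be a twisting field and $F=M\setminus\Int C$. If $\varphi|_F$ has a local minimum at a point $p$ in the domain of $V$, then Lemma \ref{lem-comparison} gives
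$$V\varphi(p)=g(V(p),\nabla_H\varphi(p))=0.$$
By Lemma \ref{lem-bony}(ii), each integral curve of $V$ lies either in $F$ or in $\Int C$.

(ii) Suppose that $C$ is dense in some non-empty open set, and let $p\in C$. By Proposition \ref{prop-spanning}(i), there are $q_1,\dots,q_m\in C$ such that $(p,q_1,\dots,q_m)$ is spanning. Proposition \ref{prop-spanning}(ii) then yields $p\in\overline{\Int C}$. \hfill$\square$

\medskip
{\it Proof of Corollary \ref{cor-hull}.} Here $M$ is a single twisting orbit, so a convex set with non-empty interior equals $M$. It remains to apply Theorem \ref{thm-sets}(ii) and Proposition \ref{prop-spanning}. \hfill$\square$

\medskip
{\it Proof of Corollary \ref{cor-whitehead}.} We first note that the values at $p$ of the twisting fields span the orthogonal complement of $K_p$ in $D_p$. Indeed, let $X$ be a local section of $D$ and $\eta$ a local $1$-form annihilating $D$. The formula
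\begin{equation}\label{twisting}
g(V,w)=\eta(\Levi(X,w)),\qquad\forall w\in D,
\end{equation}
defines a twisting field $V$, and a vector of $D_p$ orthogonal to all these fields belongs to $K_p$.

The set $\{p:\Levi_p\neq0\}$ is open. It is dense, because a bracket-generating distribution with $m<n$ cannot be involutive on a non-empty open set. For $p$ in this set, take a twisting field with $V(p)\neq0$. There are $\tau>0$ and a neighborhood $U$ of $p$ on which $e^{\tau V}$ is defined and $e^{\tau V}(U)\cap U=\emptyset$. Thus $U$ contains no twisting orbit of $M$. By Theorem \ref{thm-sets}, every convex subset of $U$ is nowhere dense. Together with Whitehead's theorem, this gives the last assertion. \hfill$\square$

\subsection{Invariance principle for semiconvex functions}

{\it Proof of Theorem \ref{thm-functions}.} Fix $p\in\Omega$, together with a bounded open neighborhood $U$ and a constant $\kappa$ as in the definition of semiconvexity. We proceed in three steps.

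\medskip
{\bf Step 1.} We show that $u$ is bounded above near $p$. Choose $q_1,\dots,q_m\in U$ such that $(p,q_1,\dots,q_m)$ is spanning, and consider the fields \eqref{fields} on a neighborhood $U'\subset U$ of $p$. By $(*)$ and \eqref{semiconvex}, along their forward integral curves in $U'$ we have
\begin{equation}\label{forward}
u(e^{tZ_j}(y))\leq\max\{u(y),u(q_j)\}+\kappa\,{\rm diam}(U)^2.
\end{equation}
Apply Theorem \ref{thm-access}(ii) to $-Z_1,\dots,-Z_m$. We obtain a non-empty open set $A\subset U'$, each point $y$ of which is carried to $p$, within $U'$, by a composition $\Theta_y$ of $n$ forward flows of the fields $Z_j$.

Fix $y_0\in A$. Theorem \ref{thm-access}(ii), applied to $Z_1,\dots,Z_m$ at $y_0$, gives a non-empty open set $A'\subset A$ whose points are reached from $y_0$ by $n$ forward flows. Since $u(y_0)$ and the values $u(q_j)$ are finite, \eqref{forward} shows that $u$ is bounded above on $A'$.

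Finally, take $y\in A'$. The map $\Theta_y$ sends a small neighborhood of $y$ diffeomorphically onto a neighborhood of $p$. Using \eqref{forward} another $n$ times, we see that $u$ is bounded above there.

\medskip
{\bf Step 2.} We show that $u$ is continuous at $p$. The argument adapts the Harnack-type estimate along horizontal segments of Guti\'errez and Montanari \cite[Lemma 5.2]{GM}; see also Balogh, Calogero and Krist\'aly \cite[Lemma 6.1]{BCK}.

By Lemma \ref{lem-field} and Step 1, there is an open neighborhood $U_1\subset U$ of $p$ on which $u\leq b$ for some $b\in\R$, and on which $D$ has a frame of geodesic fields $Y_1,\dots,Y_m$. Choose $\tau>0$ with $B(p,3\tau)\subset U_1$, and put $f=b+\kappa\tau^2+1-u$. Then $f\geq1$ on $U_1$. For $y\in B(p,\tau)$, inequality \eqref{semiconvex} on the arc from $y$ to $e^{\pm\tau Y_j}(y)$ gives
$$u(e^{\pm tY_j}(y))\leq\Bigl(1-\frac t\tau\Bigr)u(y)+\frac t\tau\,(b+\kappa\tau^2),\qquad 0\leq t\leq\tau .$$
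Hence $f(e^{\pm tY_j}(y))\geq(1-t/\tau)f(y)$, and therefore
$$\log f(e^{\pm tY_j}(y))\geq\log f(y)-\frac{2t}{\tau},\qquad 0\leq t\leq\frac\tau2 .$$
Since both signs are allowed, $\log f$ is $(2/\tau)$-Lipschitz along each integral curve of $Y_j$ in $B(p,\tau)$. By Theorem \ref{thm-access}(i), for every small $\eps>0$ we have $|\log f-\log f(p)|\leq2\eps/\tau$ on a neighborhood of $p$. This proves continuity.

\medskip
{\bf Step 3.} Let $\varphi$ be smooth near $p$, and suppose that $u-\varphi$ has a local maximum at $p$. Let $\lambda\in T_p^*M$ with $|\lambda^\sharp|=1$, and write $\gamma=\gamma_\lambda$. For small $t>0$, Lemma \ref{lem-field} and \eqref{semiconvex} yield
$$\varphi(\gamma(t))+\varphi(\gamma(-t))-2\varphi(p)\geq u(\gamma(t))+u(\gamma(-t))-2u(p)\geq-2\kappa t^2 .$$
Thus $Q_\varphi(\lambda)\geq-2\kappa$ for all such $\lambda$. By \eqref{shift}, this forces $\Levi_p(v,\nabla_H\varphi(p))=0$ for every unit vector $v\in D_p$. Consequently, $V\varphi(p)=0$ for every twisting field $V$ defined near $p$. As $p$ was arbitrary and $u$ is continuous, Lemma \ref{lem-bony}(i) completes the proof. \hfill$\square$

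\section{Convexity in nilpotent Lie groups}\label{sect-groups}

\subsection{Convex sets and functions in Carnot groups}

{\it Proof of Theorem \ref{thm-carnot}.} Let $V_1$ be the first layer. It generates the Lie algebra, and $[V_1,V_1]\cap V_1=\{0\}$. Hence the kernel of the Levi form is the left-invariant distribution determined by $E$. The twisting fields are the horizontal fields tangent to the factor $G_0$, and the twisting orbits are the sets $\{z\}\times G_0$.

By Proposition \ref{prop-spanning}(i), there are $\eps>0$ and balls $B_0,\dots,B_m\subset B(e,1)$ of radius $\eps$ such that every tuple in $B_0\times\dots\times B_m$ is spanning. Suppose that a convex set $C$ is not $\eps$-porous. Then there is a ball of some radius $r$ in which every ball of radius $\eps r$ meets $C$. Hence the image of $C$ under a left translation and a dilation meets all of $B_0,\dots,B_m$. These maps preserve convexity, so $\Int C\neq\emptyset$ by Proposition \ref{prop-spanning}(ii).

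Theorem \ref{thm-sets} now shows that $\Int C=A\times G_0$ for a non-empty open set $A\subset E$, and that \eqref{cylinder} holds. The straight segment from $(z,x)$ to $(z',x)$ is the only geodesic between these points. Thus $C$ contains the open set ${\rm conv}(A)\times G_0$, and so $A$ is convex.

A convex function on $G$ has the form $u(z,x)=v(z)$ by Theorem \ref{thm-functions}, and the same segments show that $v$ is convex. The converse holds because geodesics of $G$ project to affinely parametrized segments of $E$. \hfill$\square$

\subsection{Finite convex generation}\label{sect-nilpotent}

Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\n$. A left-invariant structure is given by a subspace $D\subset\n$ generating $\n$, with an inner product on $D$. Put $\n^1=\n$ and $\n^{j+1}=[\n,\n^j]$, and let $W$ be the orthogonal complement of $D\cap\n^2$ in $D$. Then $\n=W\oplus\n^2$. The {\it Euclidean factor} is
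$$E=\{w\in W:\ [w,\n]=0\}.$$
The sum of $\n^2$ and the orthogonal complement of $E$ in $W$ is an ideal $\n_0$. We have $\n=E\oplus\n_0$, and the splitting $D=E\oplus(D\cap\n_0)$ is orthogonal. Therefore $N=E\times N_0$ as a group and as a sub-Riemannian manifold, and the Euclidean factor of $N_0$ is trivial. For Carnot groups this agrees with the earlier definition.

Choose a basis $e_1,\dots,e_n$ of $\n$ and integer weights $\nu_i\geq1$ such that $\n^j={\rm span}\{e_i:\nu_i\geq j\}$ for all $j$, and $e_1,\dots,e_m$ is an orthonormal basis of $D$. To obtain it, start from an orthonormal basis adapted to the subspaces $D\cap\n^j$ and complete it. The vectors of weight one then span $W$.

We identify $N$ with $\n$ by the exponential map and define linear maps $\delta_r$ by $\delta_re_i=r^{\nu_i}e_i$. For $i\leq m$, let $X_i$ be the left-invariant field of $e_i$, and put
$$X_i^r=r\,(\delta_{1/r})_*X_i .$$
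This is the rescaling that produces the asymptotic cone, see Pansu \cite{Pa}. The field $X_i^r$ has the value $r^{1-\nu_i}e_i$ at the origin, and it is left-invariant for the group law associated with the bracket
$$[x,y]_r=\delta_{1/r}[\delta_rx,\delta_ry].$$
Since $[\n^i,\n^j]\subset\n^{i+j}$, these brackets converge as $r\to\infty$ to the bracket of the associated graded algebra, which is generated by $W$. By the Baker--Campbell--Hausdorff formula,
\begin{equation}\label{limit-fields}
X_i^r\to Y_i\qquad\mbox{in }C^\infty_{\rm loc}\mbox{ as }r\to\infty,
\end{equation}
where $Y_i=0$ if $\nu_i>1$, and the fields $Y_i$ with $\nu_i=1$ are bracket-generating. Let $\mathcal B$ be the open Euclidean unit ball in the coordinates given by $e_1,\dots,e_n$.

\begin{proposition}\label{prop-doubling}
Assume that $E=\{0\}$. There is $r_0>0$ such that, for all $r\geq r_0$, every convex set containing $\delta_r\mathcal B$ also contains $\delta_{2r}\mathcal B$.
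\end{proposition}

{\it Proof.} Suppose, on the contrary, that there are $r_k\to\infty$ and convex sets $C_k$ containing $\delta_{r_k}\mathcal B$ but not $\delta_{2r_k}\mathcal B$. Put
$$F_k=\delta_{1/r_k}(N\setminus\Int C_k),$$
and let $F$ be the set of all subsequential limits of sequences $x_k\in F_k$. Each $F_k$ meets $\delta_2\mathcal B$ and avoids $\mathcal B$. Hence $F$ is a non-empty closed set disjoint from $\mathcal B$.

Let $\varphi$ be smooth near $p\in F$, and assume that $\varphi|_F$ has a local minimum at $p$. We claim that the vector
$$w:=\sum_{j=1}^mY_j\varphi(p)\,e_j\in W$$
is zero. Once this is shown, Lemma \ref{lem-bony}(ii) and the Chow--Rashevskii theorem give $F=N$, which is the desired contradiction. So assume that $w\neq0$.

\medskip
{\bf Step 1.} We transfer the contact point to the sets $C_k$. Adding $|x-p|^2$ to $\varphi$ does not change $w$. We may thus assume that $p$ is the only minimum point of $\varphi$ on $F\cap\mathcal B'$, where $\mathcal B'$ is a small closed Euclidean ball centered at $p$. Pass to a subsequence along which $p$ is a limit of points of $F_k$, and let $p_k$ minimize $\varphi$ on $F_k\cap\mathcal B'$. Any limit point $p'$ of the sequence $p_k$ belongs to $F\cap\mathcal B'$ and satisfies $\varphi(p')\leq\varphi(p)$. Hence $p_k\to p$.

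It follows that, for large $k$, the restriction of $\varphi_k=r_k\,\varphi\circ\delta_{1/r_k}$ to $N\setminus\Int C_k$ has a local minimum at $q_k=\delta_{r_k}p_k$. By \eqref{limit-fields},
\begin{align}
w_k:=\sum_jX_j\varphi_k(q_k)\,e_j&=\sum_jX_j^{r_k}\varphi(p_k)\,e_j\to w,\label{first-limit}\\
X_iX_j\varphi_k(q_k)&=\frac1{r_k}X_i^{r_k}X_j^{r_k}\varphi(p_k)\to0.\label{second-limit}
\end{align}

{\bf Step 2.} We prove that
\begin{equation}\label{algebraic}
\lambda([\lambda^\sharp,w])\geq0,\qquad\forall\lambda\in\n^*.
\end{equation}
Identify the cotangent spaces of $N$ with $\n^*$ by left translations. First let $\lambda(w)=0$. Since $w_k\to w\neq0$, there are $\lambda_k\to\lambda$ with $\lambda_k(w_k)=0$. Lemma \ref{lem-comparison} and \eqref{second} give
$$\sum_{i,j}\lambda_k(e_i)\lambda_k(e_j)X_iX_j\varphi_k(q_k)+\lambda_k([\lambda_k^\sharp,w_k])\geq0.$$
Passing to the limit by \eqref{first-limit} and \eqref{second-limit}, we obtain \eqref{algebraic} for this $\lambda$.

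Next, since $w\in W$, there is $\theta\in\n^*$ that vanishes on $\n^2$ and satisfies $\theta^\sharp=w$. Adding a multiple of $\theta$ to $\lambda$ does not change the left-hand side of \eqref{algebraic}. As $\theta(w)=|w|^2\neq0$, the general case reduces to the previous one.

\medskip
{\bf Step 3.} Replace $\lambda$ by $\lambda+\eta$ in \eqref{algebraic}, with $\eta\in D^\perp$ arbitrary. It follows that $\eta([v,w])=0$ for all $v\in D$. Thus $Tv=[v,w]$ defines an endomorphism of $D$, and \eqref{algebraic} says that its symmetric part is positive semidefinite.

Since $\n$ is nilpotent, so is $T$, and its trace vanishes. The symmetric part of $T$ is therefore zero. A skew-symmetric nilpotent endomorphism is zero, so $[D,w]=0$. As $D$ generates $\n$, we conclude that $w\in E=\{0\}$. This contradicts $w\neq0$ and proves the claim. \hfill$\square$

\medskip
{\it Proof of Theorem \ref{thm-nilpotent}.} (i)$\Rightarrow$(ii). By Proposition \ref{prop-spanning}, there are a finite set $S$ and a non-empty open set $O$ such that every convex set containing $S$ contains $O$. Cover the closure of $\delta_{r_0}\mathcal B$ by left translates $a_1O,\dots,a_lO$. A convex set containing the finite set $a_1S\cup\dots\cup a_lS$ then contains $\delta_{r_0}\mathcal B$. By Proposition \ref{prop-doubling} it contains $\delta_{2^kr_0}\mathcal B$ for every $k$, so it equals $N$.

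(ii)$\Rightarrow$(iii). Let $u$ be convex, and let $b$ be an upper bound for $u$ on the finite set in (ii). The set $\{u\leq b\}$ is convex, hence $u\leq b$ on $N$. By Lemma \ref{lem-field}, each function $u\circ\gamma_\lambda$ is locally convex, and thus convex, on $\R$. Being bounded above, it is constant. Given $x,y\in N$, Theorem \ref{thm-agrachev} provides a point $q\in\Sigma_x\cap\Sigma_y$, and then $u(x)=u(q)=u(y)$.

(iii)$\Rightarrow$(i). A nonzero linear function on $E$ defines a non-constant convex function on $N=E\times N_0$. \hfill$\square$

\section{Examples and sharpness}\label{sect-examples}

\subsection{Sharpness of the invariance principle}

For smooth functions, Theorem \ref{thm-functions} identifies the only obstruction to semiconvexity.

\begin{proposition}\label{prop-converse}
A smooth function on an open set $\Omega\subset M$ is semiconvex if and only if it is constant on the twisting orbits in $\Omega$.
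\end{proposition}

{\it Proof.} Only the sufficiency remains to be shown. Let $\varphi$ be smooth and constant on the twisting orbits. Using the fields \eqref{twisting}, we see that $\nabla_H\varphi(p)\in K_p$ for every $p\in\Omega$. Hence the smooth vector fields $\sum_j(X_j\varphi)[X_i,X_j]$ are horizontal, and \eqref{second} takes the form
$$Q_\varphi(\lambda)=\sum_{i,j}a_{ij}(p)h_ih_j$$
with smooth coefficients $a_{ij}$. On a small ball $B(p,3r)\subset\Omega$ we thus have $Q_\varphi(\lambda)\geq-2\kappa|\lambda^\sharp|^2$ for some $\kappa\geq0$.

This gives \eqref{semiconvex} for $x,y\in B(p,r)$ with $(x,y)\in\Sigma$. Such pairs are dense. By the Arzel\`a--Ascoli theorem, any $x,y\in B(p,r)$ are joined by a geodesic that is a uniform limit of geodesics between such pairs, and \eqref{semiconvex} passes to the limit. \hfill$\square$

\subsection{Failure of rigidity for a degenerate Levi form}

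In Corollary \ref{cor-hull} it is not enough to assume that $K_p=\{0\}$ on an open dense set. Consider the Martinet structure on $\R^3$, with orthonormal frame
$$X_1=\partial_x,\qquad X_2=\partial_y+x^2\partial_z .$$
Since $[X_1,X_2]=2x\partial_z$, the kernel is trivial outside the plane $\{x=0\}$.

If $(x(t),y(t),z(t))$ is a horizontal curve, then $(|x(t)|,y(t),z(t))$ is horizontal too and has the same speed almost everywhere. Applying this to a geodesic, we see that the half-space $\{x\geq0\}$ is convex. Its interior is a single twisting orbit, in accordance with Theorem \ref{thm-sets}.

\subsection{Nowhere dense convex sets and the number of points}\label{sect-thin}

Consider $\Hei^k=\mathbb C^k\times\R$ with its standard metric, where $k\geq2$ and $m=2k$. The origin can be joined to $(z,t)$ by a geodesic whose projection to $\mathbb C^k$ is a segment or a circular arc in any prescribed complex line containing $z$. Consequently, for every nonzero complex subspace $L\subset\mathbb C^k$, the subgroup $L\times\R$ is convex. The porous alternative in Theorem \ref{thm-carnot} therefore includes non-abelian subgroups of codimension two.

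Any $k$ points of $\Hei^k$ lie in a left translate of such a subgroup with $\dim_{\mathbb C}L=k-1$. Hence a finite set contained in no proper convex subset of $\Hei^k$ has at least $m/2+1$ points. This shows that the linear dependence on the rank in Corollary \ref{cor-hull} is of the right order.

\section{Appendix}

\subsection{Geodesic fields}\label{app-fields}

{\it Proof of Lemma \ref{lem-field}.} Choose a hypersurface through $p$ transversal to $\lambda^\sharp$, and a smooth function on it whose differential at $p$ is the restriction of $\lambda$. These are non-characteristic data for the equation $|\nabla_Ha|^2=1$. The method of characteristics gives a smooth solution $a$ on a ball $B(p,2r)$ with $d_pa=\lambda$. The integral curves of $Z=\nabla_Ha$ are normal curves, and the one through $p$ is $\gamma_\lambda$.

We check that $Z$ is a geodesic field on $B(p,r)$. Let $x$ and $y=e^{tZ}(x)$, with $t>0$, be the endpoints of an integral arc in this ball. Let $\sigma:[0,\ell]\to M$ be a unit speed geodesic from $x$ to $y$. Then $\ell\leq t$ and $\sigma$ stays in $B(p,2r)$, so
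$$t=a(y)-a(x)=\int_0^\ell g(Z,\dot\sigma)\,ds\leq\ell\leq t .$$
Hence $\dot\sigma=Z(\sigma)$ almost everywhere, and $\sigma$ is the given arc. \hfill$\square$

\subsection{Propagation along a vector field}\label{app-bony}

{\it Proof of Lemma \ref{lem-bony}.} (i) It suffices to work near a point where $V\neq0$, in coordinates $(s,z)$ in which $V=\partial_s$, and to show that $f(\cdot,0)$ is constant. Suppose that $f(a,0)<f(b,0)$. Replacing $V$ by $-V$ if necessary, we may assume that $a<b$.

Fix $c>b$ in the coordinate interval. Choose a smooth function $\psi$ with $\psi'>0$ such that $f(\cdot,0)-\psi$ is larger at $b$ than at $a$ and at $c$. For this it is enough that $\psi$ increases little on $[a,b]$ and much on $[b,c]$. For a fixed small $\rho>0$, let $(s_k,z_k)$ be a maximum point of
$$f(s,z)-\psi(s)-k|z|^2\qquad\mbox{on }[a,c]\times\{|z|\leq\rho\}.$$
Since $f$ is bounded above on this set, $z_k\to0$. Along a subsequence $s_k\to\bar s$, and upper semicontinuity gives
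$$f(\bar s,0)-\psi(\bar s)\geq f(b,0)-\psi(b).$$
Thus $\bar s\in(a,c)$, and the maximum point is interior for large $k$ in the subsequence. The test function $\varphi=\psi(s)+k|z|^2$ satisfies $V\varphi=\psi'>0$, which contradicts the assumption.

(ii) Let $f$ be the indicator function of $F$, which is upper semicontinuous, and suppose that $f-\varphi$ has a local maximum at $p$. If $p\notin F$, then $d_p\varphi=0$. If $p\in F$, then $\varphi|_F$ has a local minimum at $p$. In both cases $V\varphi(p)=0$, so (i) applies. \hfill$\square$

\end{document}
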